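\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathfrak G}
\newcommand{\J}{\mathcal J_R}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Which fractals have spectral gaps]{Which symmetric finitely ramified fractals have gaps in the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 35P05, 37F10}
\keywords{Laplacian, nested fractal, spectral gaps, Julia set, Herglotz function}

\begin{abstract}
Hare, Steinhurst, Teplyaev and Zhou showed that the Laplacian on a fully symmetric finitely ramified fractal with regular harmonic structure has spectral gaps exactly when a certain Julia set is totally disconnected. We remove the regularity assumption and determine when this happens. There are always gaps if the boundary has at least three points, and the interval is the only fully symmetric p.c.f.\ fractal without gaps. This proves a conjecture of Kr\"on and Teufl. The conjecture that only Chebyshev polynomials give a spectrum without gaps is thus true for p.c.f.\ fractals, and we show that it is false in general. We also prove a criterion that needs no spectral decimation. It gives gaps for the pentagasket, all other regular polygaskets, and the Lindstr\o m snowflake.
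\end{abstract}
\maketitle

\section{Introduction}

A Laplacian with eigenvalues $\lambda_0\le\lambda_1\le\cdots$ has \emph{gaps} in its spectrum if $\limsup\lambda_{k+1}/\lambda_k>1$. Weyl's law rules this out on compact manifolds, but it occurs on the Sierpinski gasket \cite{FS}, the Vicsek sets \cite{ZhVS}, the $3N$-gaskets \cite{3N} and other fractals \cite{Zh}. Strichartz \cite{St} showed that gaps, together with heat kernel estimates, give uniform convergence of suitable partial sums of Fourier series. In these examples the proof rests on spectral decimation, which describes the eigenvalues by iterating one rational function $R$.

The main theorem of Hare, Steinhurst, Teplyaev and Zhou \cite[Theorem 2]{HSTZ} concerns fully symmetric fractals whose resistance scaling factor satisfies $r<1$. It says that there are gaps if and only if the Julia set $\J$ is totally disconnected. It does not say for which fractals this is so, and \cite[Conjecture 1]{HSTZ} predicts that gaps are absent only when $R$ is a Chebyshev polynomial. For self-similar graphs of bounded geometry, Kr\"on \cite{Kr} proved that the Julia set is an interval or a Cantor set, and conjectured that it is an interval only when the cell graph is a path. Kr\"on and Teufl \cite{KT} conjectured that the return probabilities oscillate in all other cases; see \cite{KM} for recent evidence.

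Our first theorem decides these questions. Here $N$ is the number of cells, $V_0$ is the boundary, $\kappa$ is the number of cells containing a given boundary point, and $S(z)$ is the Schur complement on $V_0$ of $\Delta_1-z$, where $\Delta_1$ is the first graph Laplacian. Definitions are in Section~\ref{s2}.

\begin{theorem}\label{t1}
For a fully symmetric finitely ramified self-similar set $K$ with equal weights, regular or not, the following are equivalent:
\begin{enumerate}
\item the spectrum of the Laplacian has no gaps;
\item $\J$ is not totally disconnected;
\item $|V_0|=2$ and $\det S(z)=z(z-2)$.
\end{enumerate}
These conditions imply $\J=[0,2]$ and $Nr=\kappa^2$. In particular there are gaps whenever $|V_0|\ge3$, and if $K$ is p.c.f.\ there are gaps unless $K$ is an interval.
\end{theorem}

So the Chebyshev conjecture holds for p.c.f.\ fractals. It fails without that assumption.

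\begin{theorem}\label{t2}
There is a fully symmetric finitely ramified self-similar set with equal weights and $r=3/4$ whose spectrum has no gaps and whose function $R$ is not conjugate to any polynomial.
\end{theorem}

Most nested fractals are not fully symmetric. For the pentagasket, \cite{HSTZ} records numerical evidence of gaps from \cite{ASST}. The eigenvalues of its graphs were described by a map in several variables in \cite{Jo}, but we know of no earlier proof that gaps exist. Our last theorem covers this case.

Let $\G$ be a symmetry group of $K$, possibly trivial. Let $m$ be the number of irreducible summands, counted with multiplicity, of the real representation $\R^{V_0}$ of $\G$. If $\G$ is transitive on $V_0$, fix $v\in V_0$ with stabilizer $\G_v$. A \emph{cut} is a $\G_v$-invariant set $A\subset V_\ell\setminus V_0$, for some $\ell\ge1$, that meets every path in the level $\ell$ graph from $v$ to another boundary point. Let $b$ be the least number of $\G_v$-orbits in a cut.

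\begin{theorem}\label{t3}
Let $K$ be p.c.f.\ in the sense of Definition~\ref{d1}, with a $\G$-invariant harmonic structure with equal weights $r$. Let $d_S=2\log N/\log(N/r)$. The spectrum has gaps if either
\begin{enumerate}
\item[(a)] $d_S>2-2/m$, or
\item[(b)] $\G$ is transitive on $V_0$ and $d_S>2-1/b$.
\end{enumerate}
In particular, if $\G$ is transitive and $b=1$, there are gaps unless $K$ is an interval.
\end{theorem}

The interval has $m=2$, $b=1$ and $d_S=1$, so both inequalities must be strict. Theorem~\ref{t3} gives gaps for all regular polygaskets, for the Lindstr\o m snowflake, and for the planar nested fractals with an odd number of boundary points whose cell polygons meet only at vertices. We do not prove that \emph{every} nested fractal other than the interval has gaps; see Conjecture~\ref{cj}.

Several ideas are borrowed. The proof of Theorem~\ref{t1} recovers a Herglotz function from its argument on the real line, as in proofs of Borg-type theorems \cite{CGR}. The example in Theorem~\ref{t2} imitates the all-pass networks of circuit theory. The renormalization of Dirichlet-to-Neumann matrices is due to Sabot \cite{Sa}. Lemma~\ref{l-cut} is a several-channel variant of the argument of Breimesser and Pearson \cite{BP} that underlies Remling's theorem \cite{Re}, which was applied to trees in \cite{BF}.

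\section{Preliminary background}\label{s2}

\subsection{Finitely ramified and p.c.f.\ fractals with symmetry}

We use the setting of \cite{HSTZ}, but separate off the transitivity assumption.

\begin{definition}\label{d1}
Let $K=\bigcup_{j=1}^N\psi_j(K)$ be a compact connected metric space, where the $\psi_j$ are injective contractions. It is a finitely ramified self-similar set with boundary $V_0$ and symmetry group $\G$ if $V_0\subset K$ is finite, $q=|V_0|\ge2$, and
\begin{enumerate}
\item $\psi_j(K)\cap\psi_k(K)=\psi_j(V_0)\cap\psi_k(V_0)$ for $j\ne k$;
\item $v\in V_0\cap\psi_j(K)$ implies $\psi_j(v)=v$;
\item $\G$ is a group of isometries that preserves $V_0$ and permutes the $\psi_j$ by conjugation.
\end{enumerate}
We call $K$ fully symmetric if $\G$ is doubly transitive on $V_0$. We call it p.c.f.\ if each point of $V_0$ lies in just one of the sets $\psi_j(K)$.
\end{definition}

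For fully symmetric sets this is the usual meaning of p.c.f.\ \cite[Proposition 1]{HSTZ}. For a word $w$ of length $n$, write $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$ and call $\psi_w(K)$ an $n$-cell. The graph $G_n$ is the union of the complete graphs on the sets $\psi_w(V_0)$, with edges counted with multiplicity. It is connected. Its vertex set is $V_n$, and $V_*=\bigcup V_n$. By (2), no $1$-cell contains two boundary points. We say that $K$ \emph{is an interval} if $q=2$ and $G_1$ is a path joining the two boundary points. Let $\mu$ be the self-similar probability measure with weights $1/N$.

\subsection{Self-similar energies and self-adjoint Laplacians}

A harmonic structure with equal weights $r$ is the energy form $\E_0$ of a connected network on $V_0$ such that the forms
$$\E_n(u)=r^{-n}\sum_{|w|=n}\E_0(u\circ\psi_w)$$
are compatible, meaning that $\E_n$ is the trace of $\E_{n+1}$ on $V_n$. Put $\E=\lim\E_n$, $\F=\{u:V_*\to\R:\E(u)<\infty\}$ and $c=N/r$.

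Suppose $v\in V_0$ lies in $\kappa$ of the $1$-cells. The indicator function of $v$ on $V_1$ is not harmonic, so $\E_0(1_v)<\E_1(1_v)=\kappa r^{-1}\E_0(1_v)$. Hence
\begin{equation}\label{e-rk}
r<\kappa<N,\qquad c>1.
\end{equation}
In the p.c.f.\ case $r<1$, so $\F\subset C(K)$, and $\E$ is a Dirichlet form on $L^2(\mu)$ whose operator $\Delta\ge0$ has compact resolvent \cite{Ki}. This is the Neumann Laplacian. The domain $\F_0=\{u\in\F:u|_{V_0}=0\}$ gives the Dirichlet Laplacian $\Delta_D$. Since $\lambda_k\le\lambda_k^D\le\lambda_{k+q}$, one has gaps exactly when the other does.

Now let $K$ be fully symmetric. Let $\Delta_n$ be the identity minus the transition matrix of the simple random walk on $G_n$, with eigenvalues $\lambda_0^{(n)}\le\lambda_1^{(n)}\le\cdots$. It is self-adjoint for the norm
$$\|u\|_n^2=q^{-1}N^{-n}\sum_{|w|=n}\sum_{x\in V_0}u(\psi_w(x))^2 .$$
By double transitivity, $\E_0(u)=\langle\Delta_0u,u\rangle_0$ is a harmonic structure for a unique $r$, and $\E_n(u)=c^n\langle\Delta_nu,u\rangle_n$. Here $r\ge1$ is possible. The next lemma, of a standard type (compare \cite{Ku}), defines $\Delta$ for every $r$. For $r<1$ it is the operator of \cite{HSTZ}.

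\begin{lemma}\label{l-lap}
If $K$ is fully symmetric, then $\F$ embeds densely in $L^2(\mu)$, the form $\E$ is closed, and its operator $\Delta$ has compact resolvent. Its eigenvalues are $\lambda_k=\lim_nc^n\lambda_k^{(n)}$.
\end{lemma}

\begin{proof}
For $u\in\F$, let $u_n\in L^2(\mu)$ equal the mean of $u$ over $\psi_w(V_0)$ on each $n$-cell $\psi_w(K)$. The oscillation of $u\circ\psi_w$ on $V_1$ is at most $C\E(u\circ\psi_w)^{1/2}$, and $N^{-n}\sum_{|w|=n}\E(u\circ\psi_w)=c^{-n}\E(u)$. Therefore $u_n$ converges in $L^2$ to some $\tilde u$, and
\begin{equation}\label{e-app}
\|\tilde u-u_n\|+\big|\,\|\tilde u\|-\|u\|_n\big|\le Cc^{-n/2}\E(u)^{1/2}.
\end{equation}
If $\tilde u=0$, then \eqref{e-app} gives $\|u\circ\psi_w\|_0^2\le C\E(u\circ\psi_w)$ for all $w$. Summing over the $\kappa^n$ cells of level $n$ that contain $v\in V_0$ gives $\kappa^nu(v)^2\le Cr^n\E(u)$. So $u(v)=0$ by \eqref{e-rk}. The same applies to each $u\circ\psi_w$, so $u\mapsto\tilde u$ is injective.

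By \eqref{e-app}, point evaluations are continuous in the form norm, so the form is closed by lower semicontinuity of $\E$. Also by \eqref{e-app}, the embedding is a norm limit of finite rank maps. Its range is dense, since by the maximum principle the harmonic extensions of $f|_{V_n}$ converge to $f$ for each $f\in C(K)$.

Restriction to $V_n$ does not increase energy, and harmonic extension from $V_n$ preserves it. The min-max principle and \eqref{e-app} then give $|\lambda_k^{-1/2}-(c^n\lambda_k^{(n)})^{-1/2}|\le Cc^{-n/2}$ for $1\le k<|V_n|$.
\end{proof}

\begin{lemma}\label{l-chain}
If $K$ is p.c.f.\ and $\G$ is transitive on $V_0$, then $Nr>1$, that is $d_S>1$, unless $K$ is an interval.
\end{lemma}

\begin{proof}
Let $x,y\in V_0$ have the largest effective resistance $\rho$ for $\E_0$. For $\E_1$ their resistance is still $\rho$, while two vertices of one cell have resistance at most $r\rho$. Resistance is a metric, so a chain of cells from $x$ to $y$ has at least $1/r$ members.

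If $Nr\le1$, a shortest such chain uses all the cells. The intersection graph of the cells is then a path, and $x$ lies in an end cell. By transitivity every boundary point lies in an end cell. Hence $q=2$, and $G_1$ is a path from $x$ to $y$.
\end{proof}

\subsection{Spectral decimation}

Let $K$ be fully symmetric and put $a=q/(q-1)$. Then $\sigma(\Delta_0)=\{0,a\}$, and summing over cells shows that $\sigma(\Delta_n)\subset[0,a]$. By double transitivity,
$$S(z)=\phi(z)\big(\Delta_0-R(z)\big)$$
for rational functions $\phi$ and $R$. We use the following facts from \cite{B+,MT}; see \cite[Lemma 1]{HSTZ}. If $P$ is restriction to $V_{n-1}$, then
\begin{equation}\label{e-dec}
P(\Delta_n-z)^{-1}P^*=\phi(z)^{-1}\big(\Delta_{n-1}-R(z)\big)^{-1}.
\end{equation}
There is also a finite set $E$ such that, for $z\notin E$, we have $z\in\sigma(\Delta_n)$ if and only if $R(z)\in\sigma(\Delta_{n-1})$.

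The eigenvalues of $S$ on constants and on functions of sum zero are $S_+=-\phi R$ and $S_-=\phi(a-R)$. Thus
\begin{equation}\label{e-ratio}
\frac{R}{R-a}=\frac{S_+}{S_-},\qquad \frac1{S_\pm(z)}=\langle(\Delta_1-z)^{-1}f_\pm,f_\pm\rangle_1,
\end{equation}
where $f_\pm$ are unit vectors supported on $V_0$, respectively constant there and of sum zero. No two boundary points are adjacent in $G_1$, so
\begin{equation}\label{e-inf}
S_\pm(z)=1-z+O(1/z)\qquad(z\to\infty).
\end{equation}
For $f$ supported on $V_0$ we have $\|f\|_1^2=(\kappa/N)\|f\|_0^2$. The residue of $1/S_+$ at $0$ and the compatibility of $\E_0$ with $\E_1$ therefore give
\begin{equation}\label{e-zero}
S_+(z)=-\frac N\kappa z+O(z^2),\qquad S_-(0)=\frac{ar}\kappa .
\end{equation}
Hence $R(0)=0$ and $R'(0)=c>1$. We write $R^n$ for the iterates of $R$.

\section{Gaps in the spectrum of fully symmetric fractals}

The alternative between an interval and a totally disconnected set in the next lemma is in \cite{Kr,HSTZ}. The new point is the identification of the first case. We write $\C_-$ for the open lower half-plane.

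\begin{lemma}\label{l-julia}
We have $\J\subset[0,a]$, and all other points are attracted to $\infty$. If $q=2$ and $\det S(z)=z(z-2)$, then $\J=[0,2]$ and $Nr=\kappa^2$. Otherwise $\J$ is totally disconnected.
\end{lemma}

\begin{proof}
By \eqref{e-ratio}, both $S_\pm$ are positive for $z<0$ and negative for $z>a$, and both have positive imaginary part in $\C_-$. Moreover $R(z)\in[0,a]$ exactly when $S_+/S_-\in[-\infty,0]$. It follows that $R^{-1}[0,a]\subset[0,a]$. By \eqref{e-inf}, $\infty$ is a superattracting fixed point, so $\deg R\ge2$. By the Schwarz lemma it attracts the complement of $[0,a]$. The complement of its basin has empty interior, and so equals $\J$.

If $q=2$ and $S_+S_-=z(z-2)$, then $S_+/S_-\in[-\infty,0]$ on $[0,2]$. So this interval is invariant and equals $\J$. Also \eqref{e-zero} gives $Nr=\kappa^2$.

Conversely, suppose that $\J$ contains a nondegenerate interval. Some iterate maps that interval onto $\J$ \cite[Corollary 14.2]{Mi}, so $\J=[0,a']$ for some $a'\le a$. The map $R$ is not injective on $\J$ and increases near $0$. It therefore has an interior local maximum, with a value $y\in(0,a']$. Numbers slightly larger than $y$ have nonreal preimages, which forces $y=a$. Hence $\J=[0,a]$.

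Consequently $S_+$ and $S_-$ have opposite signs on $(0,a)$, apart from finitely many points. The bounded harmonic function $\arg S_++\arg S_-$ on $\C_-$ thus has boundary values $0$, $\pi$, $2\pi$ on $(-\infty,0)$, $(0,a)$, $(a,\infty)$ respectively. So does $\arg(-z)+\arg(a-z)$. Therefore $S_+S_-=Cz(z-a)$ for a constant $C$. But $S_+S_-=z^2-2z+O(1)$ by \eqref{e-inf}. So $C=1$ and $a=2$, which means $q=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Lemma~\ref{l-julia} shows that (2) and (3) are equivalent and imply $\J=[0,2]$ and $Nr=\kappa^2$. Let $\Phi$ be the Poincar\'e function of $R$ at $0$. It is meromorphic on $\C$, real on $\R$, and satisfies
$$\Phi(c\lambda)=R(\Phi(\lambda)),\qquad\Phi(0)=0,\qquad\Phi'(0)=1.$$

Suppose $\J$ is totally disconnected. Choose a nondegenerate compact interval $I\subset(0,\infty)$ with $\Phi(I)\cap\J=\emptyset$. Uniformly on $I$, the value $\Phi(c^j\lambda)$ tends to $\infty$ as $j\to\infty$, and tends to $0$ through nonzero values as $j\to-\infty$. After shrinking $I$, we may therefore assume that $\Phi(c^jI)$ misses $E\cup\sigma(\Delta_0)$ for all $j\in\mathbb Z$.

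Assume some $\lambda_k$ lies in the interior of $c^jI$. By Lemma~\ref{l-lap}, for large $n$ we can write $\lambda_k^{(n)}=\Phi(c^{-n}y_n)$ with $y_n\in c^jI$. The forward orbit of $\lambda_k^{(n)}$ under $R$ then misses $E\cup\sigma(\Delta_0)$, contrary to spectral decimation. So there are gaps.

Now suppose (3) holds, so that $\phi^2R(R-2)=z(z-2)$. The product $\phi_n=\prod_{j<n}\phi\circ R^j$ then satisfies $\phi_n^2R^n(R^n-2)=z(z-2)$. By \eqref{e-dec}, the compression of $(\Delta_n-z)^{-1}$ to $V_0$ acts on constants as $-1/(\phi_nR^n)$. The square of this function is
$$\frac{R^n-2}{z(z-2)R^n}.$$
Hence every zero of $R^n$ is an eigenvalue of $\Delta_n$. If $\Phi(\lambda)=0$, then $\Phi(c^{-n}\lambda)$ is such a zero and $c^n\Phi(c^{-n}\lambda)\to\lambda$. So $\lambda\in\sigma(\Delta)$ by Lemma~\ref{l-lap}.

For any nondegenerate interval $I\subset(0,\infty)$, the set $\Phi(I)$ is a nondegenerate subinterval of $\J=[0,2]$. Thus $\Phi(c^nI)=R^n(\Phi(I))$ contains $0$ for all large $n$, and $c^nI$ contains an eigenvalue. Covering $[1,c]$ by finitely many arbitrarily short intervals shows that there are no gaps.

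Finally, let $K$ be p.c.f. Then (3) gives $Nr=1$, so $K$ is an interval by Lemma~\ref{l-chain}. On an interval, $\lambda_k$ is proportional to $k^2$ and there are no gaps.
\end{proof}

\begin{corollary}
Let $X$ be a symmetrically self-similar graph of bounded geometry, in the sense of \cite{Kr,KT}, whose cell graph is not a path. Then the Julia set of its transition function $d$ is a Cantor set. If $X$ has an origin vertex, the periodic factor in the asymptotics of the return probabilities is not constant.
\end{corollary}

\begin{proof}
The cell graph is a connected union of $N$ complete graphs on $q$ vertices. Its automorphism group is doubly transitive on its $q$ boundary points, no two of which are adjacent, and bounded geometry means $\kappa=1$ \cite{KT}. Lemmas~\ref{l-chain} and~\ref{l-julia} use only these properties of $G_1$. Since $d(s)=1/(1-R(1-1/s))$ is conjugate to $R$, the first claim follows. The second follows from the first by the oscillation criterion of \cite{KT}, which states that the periodic factor is not constant when the Julia set is a Cantor set.
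\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $G_1$ have vertices $v,x,y,y',x',v'$ and boundary $\{v,v'\}$. It has three edges $vx$, two edges $xy$, one edge $yy'$, two edges $y'x'$, three edges $x'v'$, and one edge $xx'$. Orient the edges in the order in which the vertices are listed. Obtain $G_{n+1}$ by replacing each edge of $G_n$ with a copy of $G_1$.

The graph distances on $G_n$, multiplied by $3^{-n}$, are compatible. Let $K$ be the completion of $V_*$ in the resulting metric. The $12$ edges give similitudes $\psi_j$ of ratio $1/3$. The exchange of primed and unprimed vertices reverses all orientations, so it extends to an isometry that permutes the $\psi_j$ by conjugation. Thus $K$ is fully symmetric. The resistance of $G_1$ between $v$ and $v'$ is $\frac13+\frac23+\frac13$, so $r=3/4$.

Put $t=1-z$. An even or odd solution of $\Delta_1u=zu$ off $V_0$ with $u(v)=1$ satisfies
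$$(3t\mp1)u(y)=2u(x),\qquad(6t\mp1)u(x)=3+2u(y).$$
Hence
$$S_\pm=t-u(x)=(t\mp1)\,\frac{6t^2\pm3t-1}{6t^2\mp3t-1}.$$
So $\det S=t^2-1=z(z-2)$, and there are no gaps by Theorem~\ref{t1}. From \eqref{e-ratio},
$$1-R(z)=\frac{t(36t^4-39t^2+7)}{3t^2+1}.$$
The only fixed point of $R$ in its Fatou set is $\infty$, and it has the finite preimages $1\pm i/\sqrt3$. A polynomial has a fixed point in its Fatou set with no other preimage. So $R$ is not conjugate to a polynomial.
\end{proof}

\begin{remark}
The multiple edges are not essential. Subdividing each edge of $G_1$ once gives simple graphs, with $r=3/8$ and decimation function $R(2z(2-z))$. This function also has Julia set $[0,2]$ and finite poles.
\end{remark}

\section{A criterion for gaps without spectral decimation}

In this section $K$ is as in Theorem~\ref{t3}, and
$$\alpha=\frac{\log(1/r)}{\log c}=1-\frac{d_S}2 .$$
Conditions (a) and (b) read $m\alpha<1$ and $2b\alpha<1$. We will see that a single $\lambda>0$ at which the Dirichlet-to-Neumann matrix is positive definite produces gaps. We find such a $\lambda$ by averaging the number of negative eigenvalues of that matrix.

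\subsection{Matrix Herglotz functions}

Let $X$ be an invertible matrix with $\Im X=(X-X^*)/2i\ge0$. Let $\pi\Theta(X)$ be the sum of the arguments of its eigenvalues, each taken in $[0,\pi]$. Then $\Theta$ is continuous. For real symmetric $X$ it counts the negative eigenvalues.

\begin{lemma}\label{l-theta}
If $u^*Xu\ne0$, then $\Theta(X)\ge\Theta(u^*Xu)$.
\end{lemma}

\begin{proof}
By continuity and a unitary change of basis, we may assume that $\Im X>0$ and that $u$ is the first basis vector. The Schur complement $X'$ of $X_{11}$ has $\Im X'>0$, and $\det X=X_{11}\det X'$. So $\Theta(X)-\Theta(X_{11})-\Theta(X')$ is a continuous integer-valued function on the convex set $\{\Im X>0\}$. It vanishes at $iI$, hence everywhere.
\end{proof}

Let $\Omega=\C\setminus[0,\infty)$. Let $\N$ be the class of holomorphic symmetric matrix functions on $\Omega$ that are real and positive definite on $(-\infty,0)$ and have $\Im X\ge0$ on $\C_-$. We use the following standard properties.

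Members of $\N$ are invertible on $\Omega$. The class is preserved by compression to real subspaces and by taking Schur complements. If a sequence in $\N$ has a positive definite limit at every $z<0$, then by Montel's and Vitali's theorems it converges on $\Omega$ to a member of $\N$.

For $X\in\N$, both $X$ and $X^{-1}$ have finite limits from $\C_-$ at almost every real $\lambda$. We write $X(\lambda)$ for the limit of $X$. The function $\Theta(X(z))$ is bounded and harmonic in $\C_-$, with boundary values $\Theta(X(\lambda))$. Finally, if uniformly bounded harmonic functions converge pointwise in $\C_-$, their boundary values converge weak-$*$ in $L^\infty(\R)$.

The next identity holds for Herglotz functions with a scaling symmetry, a class also studied in \cite{EKLY}.

\begin{lemma}\label{l-mean}
If $X\in\N$ has size $d$ and $X(cz)=r^{-1}X(z)$, then
$$\frac1{\log c}\int_1^c\Theta(X(\lambda))\,\frac{d\lambda}\lambda=d\alpha .$$
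\end{lemma}

\begin{proof}
The function $\log\det X(z)-d\alpha\log(-z)$ is holomorphic on $\Omega$, real for $z<0$, and invariant under $z\mapsto cz$. By Cauchy's theorem, its integral against $dz/z$ from $z_0$ to $cz_0$ does not depend on $z_0$. So this integral is real. Take imaginary parts, let $z_0\to1$ from $\C_-$ along the unit circle, and use bounded convergence.
\end{proof}

\subsection{The Dirichlet-to-Neumann matrix}

Put $\E_z(u,u')=\E(u,u')-z\int uu'\,d\mu$, extended bilinearly to complex functions. For $z\notin\sigma(\Delta_D)$ and $f\in\C^{V_0}$, there is a unique $u_f$ with boundary values $f$ and $\E_z(u_f,\F_0)=0$. Define a symmetric matrix $\Lambda(z)$ by $f^T\Lambda(z)f=\E_z(u_f,u_f)$. It is meromorphic on $\C$, real on $\R$, and commutes with $\G$. It belongs to $\N$, because $f^*\Lambda(z)f=\E(u_f,\bar u_f)-z\|u_f\|^2$.

Define a matrix $L_n\in\N$ on $V_n$ by
$$u^TL_n(z)u=\sum_{|w|=n}(u\circ\psi_w)^T\Lambda(z)(u\circ\psi_w).$$
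Self-similarity gives
\begin{equation}\label{e-ss}
\E_{c^nz}(u,u)=r^{-n}\sum_{|w|=n}\E_z(u\circ\psi_w,u\circ\psi_w).
\end{equation}
Minimizing for $z<0$ and continuing analytically, we see that $\Lambda_n(z):=r^n\Lambda(c^nz)$ is the Schur complement of $L_n(z)$ on $V_0$.

\begin{lemma}\label{l-def}
If $\Lambda(\lambda)$ is positive definite for some $\lambda>0$ outside $\sigma(\Delta_D)$, then there are gaps.
\end{lemma}

\begin{proof}
The hypothesis holds for all $\lambda$ in an open interval $I$. Let $\Delta u=c^n\lambda u$ with $\lambda\in I$ and $u$ real. Each $u\circ\psi_w$ with $|w|=n$ satisfies $\E_\lambda(u\circ\psi_w,\F_0)=0$. So \eqref{e-ss} gives $u^TL_n(\lambda)u=0$. Hence $u$ vanishes on $V_n$, and then on every cell. Thus no interval $c^nI$ contains an eigenvalue.
\end{proof}

\begin{lemma}\label{l-lim}
On $\Omega$, the matrices $\Lambda_n$ converge to a diagonal matrix $\Lambda_\infty\in\N$ with $\Lambda_\infty(cz)=r^{-1}\Lambda_\infty(z)$.
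\end{lemma}

\begin{proof}
It suffices to treat $z<0$. The entry $(\Lambda_n)_{vv}$ is the minimum of $u^TL_nu$ over functions with boundary values $1_v$. Let $\psi$ be the contraction fixing $v$. If $u$ is the minimizer, then $u\circ\psi^{-1}$, extended by zero, is admissible at level $n+1$ and has the same energy. So $(\Lambda_n)_{vv}$ is nonincreasing. It is bounded below by the least eigenvalue of $\Lambda(z)$.

By the Markov property, $\Lambda(z)$ has nonpositive off-diagonal entries, and its row sums $-z\int u_{1_x}\,d\mu$ are positive. So there is $\theta<1$ with $\sum_{y\ne x}|(L_n)_{xy}|\le\theta(L_n)_{xx}$ for all $n$ and $x$. The minimizer $u$ therefore satisfies $|u(x)|\le\theta^{\operatorname{dist}(x,v)}$, where the distance is taken in $G_n$.

For another boundary point $v'$, the entry $(\Lambda_n)_{v'v}=(L_nu)(v')$ involves only the $n$-cell at $v'$. The distance from $v$ to $v'$ in $G_n$ tends to infinity, so this entry tends to $0$. The scaling relation follows from $\Lambda_n(cz)=r^{-1}\Lambda_{n+1}(z)$.
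\end{proof}

If $\G$ is transitive on $V_0$, then $\Lambda_\infty=hI$ for a scalar function $h\in\N$.

\begin{lemma}\label{l-cut}
Let $\G$ be transitive on $V_0$. For almost every $\lambda>0$, either $\Theta(h(\lambda))=0$ or $\Theta(h(\lambda))\ge1/(2b)$.
\end{lemma}

\begin{proof}
Let $A\subset V_\ell$ be a cut with $b$ orbits, let $B=\{v\}\cup A$, and let $\psi$ be the contraction fixing $v$. It commutes with $\G_v$. We proceed in three steps.

\emph{Step 1: a limit matrix on $B$.} Let $H^{(j)}\in\N$ be the Schur complement of $L_{\ell+j}$ on $\psi^j(B)$, and identify this set with $B$. For $z<0$,
$$f^TH^{(j)}f=\min\{u^TL_{\ell+j}u:\ u\circ\psi^j=f\text{ on }B\}.$$
Discarding the cells outside $\psi(K)$ shows that $H^{(j+1)}\ge H^{(j)}$. Extending $f\circ\psi^{-j}$ by zero bounds $H^{(j)}$ above by the $B\times B$ block of $L_\ell$; here we use that $B\cap V_0=\{v\}$ and that $v$ lies in only one cell of each level. So $H^{(j)}$ converges to some $H\in\N$ that commutes with $\G_v$, and
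\begin{equation}\label{e-sand}
H^{(0)}(z)\le H(z)\le L_\ell(z)_{BB}\qquad(z<0).
\end{equation}

\emph{Step 2: three properties of $H$.} First, the $vv$ entries of $(H^{(j)})^{-1}$, $L_{\ell+j}^{-1}$ and $\Lambda_{\ell+j}^{-1}$ are equal. Hence $(H^{-1})_{vv}=1/h$.

Second, by Lemma~\ref{l-lim}, $r^nL_\ell(c^nz)$ tends to $h(z)$ times the diagonal matrix that counts the $\ell$-cells at each vertex. So \eqref{e-sand} gives $r^nH(c^nz)\to h(z)D$ on $\Omega$, where $D$ is a constant positive diagonal matrix with $D_{vv}=1$.

Third, the column $H1_v$ is meromorphic on $\C$ and real on $\R$. To see this, let $U$ be the component of $v$ in $G_\ell\setminus A$. Let $u$ vanish off $U$, with $u(v)=1$ and $L_\ell u=0$ on $U\setminus\{v\}$. By Cramer's rule, $u$ is meromorphic in $z$ and real for real $z$. We have $L_\ell u=0$ off $B$. Since $A$ is a cut, $u$ vanishes on $V_0\setminus\{v\}$. Thus $u\circ\psi^{-j}$, extended by zero, solves the corresponding problem at level $\ell+j$. It follows that $H^{(j)}1_v=(L_\ell u)|_B$ for all $j$.

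\emph{Step 3: comparison of arguments.} Restrict $r^nH(c^nz)$ to $\G_v$-invariant functions. In the basis of normalized indicator functions of orbits, write it as
$$\begin{pmatrix}p_n&y_n^T\\ y_n&Y_n\end{pmatrix},$$
where $Y_n\in\N$ has size $b$. By Step 2 and the scaling of $h$,
$$p_n-y_n^TY_n^{-1}y_n=h,\qquad p_n\to h,\qquad\Theta(Y_n)\to b\,\Theta(h)\qquad\text{in }\C_- .$$
At almost every $\lambda>0$, the boundary values $p_n$ and $y_n$ are real and $Y_n$ is invertible. For $u=Y_n^{-1}y_n$ we then have
$$u^*Y_nu=u^*y_n=\overline{y_n^Tu}=p_n-\bar h .$$
Lemma~\ref{l-theta} now gives
\begin{equation}\label{e-key}
\Theta(Y_n)\ge\Theta(p_n-\bar h)\quad\text{a.e.\ on }Z=\{\lambda>0:\Im h(\lambda)>0\}.
\end{equation}

Fix $\varepsilon\in(0,1)$. Cover $Z$ by countably many sets $Z_\beta=\{\lambda\in Z:|\bar h+\beta|\le\varepsilon\Im\beta\}$, where $\beta$ is a constant with $\Im\beta>0$. On $Z_\beta$ we have $|\Theta(x-\bar h)-\Theta(x+\beta)|\le\varepsilon$ whenever $\Im x\ge0$. So \eqref{e-key} gives $\Theta(Y_n)\ge\Theta(p_n+\beta)-\varepsilon$ there. Both sides are boundary values of uniformly bounded harmonic functions that converge in $\C_-$. Passing to weak-$*$ limits,
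$$b\,\Theta(h)\ge\Theta(h+\beta)-\varepsilon\ge\Theta(h-\bar h)-2\varepsilon=\tfrac12-2\varepsilon\quad\text{a.e.\ on }Z_\beta .$$
Hence $\Theta(h)\ge1/(2b)$ a.e.\ on $Z$. Almost everywhere off $Z$, the value $h$ is real and nonzero, so $\Theta(h)$ is $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
(a) Let $W_i$ be the isotypic components of $\R^{V_0}$, and let $d_i$ be the dimension of the irreducible representation in $W_i$. For $\lambda>0$ outside the poles of $\Lambda_n$, put
$$\nu_n(\lambda)=\sum_id_i^{-1}\,\Theta\big(\Lambda_n(\lambda)|_{W_i}\big).$$
The negative spectral subspace of $\Lambda_n(\lambda)$ is $\G$-invariant, so $\nu_n(\lambda)$ is an integer for almost every $\lambda$. By Lemmas~\ref{l-mean} and~\ref{l-lim} and weak-$*$ convergence,
$$\frac1{\log c}\int_1^c\nu_n(\lambda)\,\frac{d\lambda}\lambda\longrightarrow\alpha\sum_i\frac{\dim W_i}{d_i}=m\alpha<1 .$$
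So for large $n$, $\nu_n$ vanishes on a set of positive measure. On that set $\Lambda(c^n\lambda)$ is positive definite, and Lemma~\ref{l-def} applies.

(b) By Lemma~\ref{l-mean}, the logarithmic mean of $\Theta(h)$ over $[1,c]$ is $\alpha<1/(2b)$. By Lemma~\ref{l-cut}, $\Theta(h)=0$ on a set $Z_0\subset[1,c]$ of positive measure. Weak-$*$ convergence gives
$$\int_{Z_0}\Theta(\Lambda_n(\lambda))\,d\lambda\longrightarrow q\int_{Z_0}\Theta(h(\lambda))\,d\lambda=0 .$$
The integrand on the left is a nonnegative integer, so for large $n$ it vanishes on a set of positive measure. Again Lemma~\ref{l-def} applies.

The last assertion follows from (b) and Lemma~\ref{l-chain}.
\end{proof}

\subsection{Nested fractals}

Every nested fractal has a harmonic structure with equal weights that is invariant under its reflection group \cite{Li}. We use this structure, and take $\G$ to be the reflection group.

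\begin{corollary}\label{c-plane}
Let $K$ be a planar nested fractal generated by homotheties, whose convex hull is a regular $q$-gon $P$ with vertex set $V_0$, $q\ge3$. Suppose that any two polygons $\psi_j(P)$ are disjoint or meet in a single common vertex. The spectrum has gaps in each of the following cases:
\begin{enumerate}
\item $q$ is odd or $q=4$;
\item the cell at a boundary point meets at most two other cells;
\item $d_S>3/2$.
\end{enumerate}
In particular, the pentagasket and all other regular polygaskets with $4\nmid q$ have gaps.
\end{corollary}

\begin{proof}
Let $P'$ be the polygon at $v\in V_0$, and let $\delta$ be its diameter. A polygon that touches $P'$ has the form $P'+t$, where $t$ is a longest diagonal of $P'$. The vector $t$ points into the angle of $P$ at $v$, whose size is $2\gamma=\pi-2\pi/q$.

The width of $P'$ is at least $\delta\sin\gamma$. So two such vectors satisfy $|t-t'|\ge\delta\sin\gamma$, since otherwise the two polygons would overlap. Among four such vectors, two would satisfy $|t-t'|\le2\delta\sin(\gamma/3)<\delta\sin\gamma$. Hence $P'$ has at most three neighbors, and it has only one if $q=4$.

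The contact points form a cut. The reflection fixing $v$ fixes at most one of them, and fixes none if $q$ is odd. Thus $b\le2$ always, and $b=1$ in cases (1) and (2). Apply Theorem~\ref{t3}(b).
\end{proof}

\begin{corollary}
The Laplacian on the Lindstr\o m snowflake has gaps in its spectrum.
\end{corollary}

\begin{proof}
Here $N=7$, and $d_S>3/2$ means $7r^3>1$. For a form $Q$ on $V_0$, let $TQ$ be the trace on $V_0$ of $\sum_jQ(u\circ\psi_j)$. The map $T$ is monotone and homogeneous, and $T\E_0=r\E_0$. Suppose $Q$ is the form of a connected network and $TQ\ge sQ$. Applying $T$ to $\E_0\ge\varepsilon Q$, with $\varepsilon$ maximal, gives $r\ge s$.

Let $Q$ have conductance $2$ on the sides of the hexagon and $1$ on all diagonals. Both $Q$ and $TQ$ are diagonalized by the modes $j\mapsto e^{ij\theta}$. For $\theta=\pi/3,\,2\pi/3,\,\pi$, the eigenvalue of $Q$ is $\eta=7,\,9,\,10$ respectively. On the cell at the boundary point $j=0$, the harmonic extension of the mode takes the values
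$$1,\quad f,\quad ye^{i\theta/2},\quad x,\quad ye^{-i\theta/2},\quad\bar f$$
in cyclic order, with $x$ and $y$ real. Put $y_1=y\cos(\theta/2)$ and $y_2=y\sin(\theta/2)$. Harmonicity means
\begin{gather*}
6\Re f=2+3y_1+x,\qquad 8\Im f=y_2,\qquad(7+\eta)x=1+2\Re f+4y_1,\\
(6y_1-3\Re f-2x-1)\cos(\theta/2)+(8y_2-\Im f)\sin(\theta/2)=0 .
\end{gather*}
The eigenvalue of $TQ$ is $\eta'=7-4\Re f-2y_1-x$. For the three modes, the solutions are
$$(x,y_1,\eta'/\eta)=\left(\tfrac{25}{97},\tfrac{36}{97},\tfrac{52}{97}\right),\quad\left(\tfrac{91}{685},\tfrac{284}{3425},\tfrac{1946}{3425}\right),\quad\left(\tfrac1{10},0,\tfrac{11}{20}\right).$$
So $r\ge52/97$, and $7\cdot52^3=984256>912673=97^3$. Corollary~\ref{c-plane}(3) applies.
\end{proof}

\begin{conjecture}\label{cj}
Every nested fractal other than the interval has gaps in its spectrum.
\end{conjecture}

Among the fractals of Corollary~\ref{c-plane}, the only case left open is that in which $q\ge6$ is even, $b=2$ and $d_S\le3/2$.

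\end{document}
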